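\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Solvability of dynamical twists in group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
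Etingof and Nikshych classified dynamical twists in the group algebra of a
finite group, over an abelian base $A$, in terms of projective
representations of a subgroup $K$. We prove that $K$ is always solvable, and
that this remains true for every nilpotent base. For trivial $A$ this is the
Howlett--Isaacs theorem. For an arbitrary base, we show that solvability of
$K$ implies that of $A$, and that the converse fails for a metacyclic base of
order $20$.
\end{abstract}
\maketitle

\section{Introduction}

A dynamical twist is a version of Drinfeld's twist which depends on a
representation of an auxiliary group, called the base. Such twists produce
solutions of the quantum dynamical Yang--Baxter equation, and it is natural
to ask which groups carry them.

Namely, let $G$ be a finite group, $A$ a subgroup, and $k$ an algebraically
closed field of characteristic zero. For abelian $A$, Etingof and Nikshych
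\cite[Theorem 6.6]{EN} showed that dynamical twists in $k[G]$ with base $A$
correspond to \emph{dynamical data}. A datum consists of a subgroup
$K\subset G$, which we call the \emph{support}, a $2$-cocycle $\psi$ on $K$,
and a family of irreducible $\psi$-representations $V_\lambda$,
$\lambda\in\Irr(A)$, subject to a condition on induced modules. Ostrik
\cite{O} explained this result in terms of module categories. Mombelli
extended it to finite-dimensional Hopf algebras \cite{M1} and, building on
the work of Donin and Mudrov \cite{DM}, constructed twists from data and data
from twists over a nonabelian base \cite{M2}.

These theorems do not say which groups $K$ can occur. For $A=\{1\}$, the case
of usual twists \cite{EG}, the group $K$ has a single irreducible
$\psi$-representation, and so is solvable by a theorem of Howlett and Isaacs
\cite{HI}. That theorem was extended by Navarro and Rizo \cite{NR} to
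representations permuted transitively by automorphisms, and by Navarro,
Sp\"ath, Tiep and Sambale \cite{NST,Sa} to Brauer characters. A dynamical
datum satisfies neither hypothesis in general. For abelian $A$ all the
$V_\lambda$ have the same dimension, and Humphreys and Navarro conjectured
that this alone forces solvability (see \cite{NR,Sa}). However, their
conjecture is false (Example~\ref{wreath}).

In this paper we show that the classification nevertheless involves only
solvable groups, for all nilpotent bases. Below, $d_p$ is the $p$-part of $d$
and $A_p$ is the Sylow $p$-subgroup of $A$.
\smallskip

\textbf{Theorem~\ref{main}.}
Let $A\subset G$ be nilpotent. Then the following sets are in bijection:
\newline
(i) gauge equivalence classes of dynamical twists in $k[G]$ with base $A$,
\newline
(ii) isomorphism classes of dynamical data for $(G,A)$ with \emph{solvable}
support.
\newline
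Moreover, if $d=\dim V_1$, then the irreducible $\psi$-representations of a
Sylow $p$-subgroup of the support have dimensions $d_p\dim\mu$,
$\mu\in\Irr(A_p)$.
\smallskip

One might expect that, for any base, the support is solvable if and only if
the base is. Exactly one half of this is true.
\smallskip

\textbf{Theorem~\ref{solvable base}.}
If a dynamical twist has solvable support, then its base is solvable. On the
other hand, there is a dynamical twist with base $C_5\rtimes C_4$ and support
$\mathsf A_6\times C_2$.
\smallskip

Thus ``nilpotent'' in Theorem~\ref{main} cannot be replaced by ``solvable'',
or even by ``metacyclic''. The proof of Theorem~\ref{main} uses the
classification of finite simple groups, through Lemma~\ref{simple}.

The paper is organized in the following way.

Section~2 contains the definitions and the correspondence between twists and
data for an arbitrary base, which is essentially known.

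In Section~3 we restate the definition of a datum as an isomorphism between
the centers of $k[A]$ and of the twisted group algebra of $K$.

In Section~4 we prove a solvability criterion in terms of Sylow subgroups
(Theorem~\ref{criterion}), and deduce from it the case of an abelian base.
The use of Clifford theory together with a well-chosen prime divisor of a
simple group is taken from \cite{HI} and \cite{NR}. Our argument works with
one prime at a time and does not need the Glauberman correspondence.

Nilpotent bases are treated in Section~5, and Theorem~\ref{solvable base} is
proved in Section~6.

\section{Dynamical twists and dynamical data}

All groups are finite and all modules are finite-dimensional. We use the
following definition (see \cite{DM,M2}), in which $J^{12,3,4}$ stands for
$(\Delta\otimes\id\otimes\id)J$, and so on.

\begin{definition}
A \emph{dynamical twist} in $k[G]$ with base $A\subset G$ is an invertible
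element $J\in k[G]\otimes k[G]\otimes k[A]$ which commutes with
$a\otimes a\otimes a$ for all $a\in A$ and satisfies
\[
J^{12,3,4}J^{1,2,34}=J^{1,23,4}J^{2,3,4},\qquad
(\eps\otimes\id\otimes\id)J=(\id\otimes\eps\otimes\id)J=1 .
\]
It is \emph{gauge equivalent} to $(t^{12,3})^{-1}J\,t^{1,23}t^{2,3}$ for
every invertible $t\in k[G]\otimes k[A]$ which commutes with all
$a\otimes a$ and satisfies $(\eps\otimes\id)t=1$.
\end{definition}

For abelian $A$, the function
$J(\lambda)=(\id\otimes\id\otimes\lambda^{-1})J$ is a dynamical twist in the
sense of \cite{EN}, and the two notions of gauge equivalence agree.

Given a normalized $2$-cocycle $\psi$ on $K$ with values in $k^\times$, let
$k_\psi[K]$ be the algebra with basis $u_g$, $g\in K$, and product
$u_gu_h=\psi(g,h)u_{gh}$. Its modules are the $\psi$-representations of $K$.
They form a category $\Rep(K,\psi)$, whose set of simple objects is denoted by
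$\Irr(K,\psi)$. Restrictions of $\psi$ to subgroups are denoted by the same
letter.

\begin{definition}
A \emph{dynamical datum} for $(G,A)$ consists of a subgroup $K\subset G$, a
cocycle $\psi$ on $K$, and representations $V_\lambda\in\Irr(K,\psi)$,
$\lambda\in\Irr(A)$, such that
\begin{equation}\label{datum}
\Ind_K^G(V_\lambda\otimes V_\mu^*)\cong\Ind_A^G(\lambda\otimes\mu^*),
\qquad\lambda,\mu\in\Irr(A).
\end{equation}
Two data are \emph{isomorphic} if one is obtained from the other by
conjugating by an element $g\in G$ and multiplying the action on all the
$V_\lambda$ by a single function $\alpha:K\to k^\times$. We call $K$ the
\emph{support}, and say that the datum is \emph{minimal} if $K=G$.
\end{definition}

\begin{lemma}\label{dims}
Let $d=\dim V_1$, where $1$ is the trivial representation of $A$. Then
$|K|=d^2|A|$, $\dim V_\lambda=d\dim\lambda$, and $\lambda\mapsto V_\lambda$ is
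a bijection $\Irr(A)\to\Irr(K,\psi)$.
\end{lemma}
\begin{proof}
The two equalities follow by comparing dimensions in \eqref{datum}. Taking
$G$-invariants in \eqref{datum} shows that the $V_\lambda$ are distinct. They
exhaust $\Irr(K,\psi)$ because $\sum_\lambda(\dim V_\lambda)^2=|K|$.
\end{proof}

The next statement is \cite[Theorem 6.6]{EN} when $A$ is abelian. We include
a proof for general $A$, following \cite{O} and \cite{M2}.

\begin{proposition}\label{bijection}
For any $A\subset G$, gauge equivalence classes of dynamical twists with base
$A$ correspond bijectively to isomorphism classes of dynamical data for
$(G,A)$.
\end{proposition}
\begin{proof}
A twist is the same as an associativity constraint which makes $\Rep(A)$,
with the action $(X,U)\mapsto X|_A\otimes U$ and the trivial unit constraint,
a module category over $\Rep(G)$. A gauge transformation is a module functor
structure on the identity functor. So two twists are gauge equivalent if and
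only if their module categories admit an equivalence fixing the class of
every simple object.

By \cite[Section 3]{O}, every indecomposable semisimple module category over
$\Rep(G)$ is equivalent to some $\Rep(K,\psi)$. The latter is the category of
modules in $\Rep(G)$ over the algebra $\Ind_K^G\End V$, for any
$V\in\Irr(K,\psi)$. An equivalence $\Rep(K,\psi)\to\Rep(K',\psi')$ is given by
an invertible equivariant bimodule over two such algebras. This bimodule
identifies their $G$-sets of simple ideals, $G/K\cong G/K'$, so after
conjugation we have $K=K'$. Its component at the base point is
$\Hom(V,V')$, with the natural action of $K$ multiplied by a function. Hence
the equivalences are those induced by pairs $(g,\alpha)$.

The module category of a twist is indecomposable, since $k[G]|_A$ contains
every $\lambda$. Choose an equivalence $F$ from it to some $\Rep(K,\psi)$, and
put $V_\lambda=F(\lambda)$. Then
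\begin{equation}\label{homs}
\dim\Hom_A(\lambda,X\otimes\mu)=\dim\Hom_K(V_\lambda,X\otimes V_\mu),
\qquad X\in\Rep(G),
\end{equation}
which is equivalent to \eqref{datum} by Frobenius reciprocity. By the two
preceding paragraphs, this defines an injective map from classes of twists to
classes of data.

Conversely, by Lemma~\ref{dims} a datum gives an equivalence of linear
categories $F:\Rep(A)\to\Rep(K,\psi)$ with $F(\lambda)=V_\lambda$. By
\eqref{homs} and semisimplicity there are natural isomorphisms
$F(X\otimes U)\cong X\otimes F(U)$, which we take to be the identity for
$X=k$. Transporting the associativity constraint along them, we get a twist
with the given datum.
\end{proof}

We may therefore speak of the support of a twist, and of minimal twists.

\section{The center of a twisted group algebra}

Let $Z(K,\psi)$ be the center of $k_\psi[K]$. For $z=\sum c_gu_g$ and a set
$C$, put
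\[
\tau(z)=c_1,\qquad z|_C=\sum_{g\in C\cap K}c_gu_g .
\]
We say that $z$ is \emph{supported} on $C$ if $z=z|_C$. The primitive central
idempotents are
\begin{equation}\label{idem}
e_V=\frac{\dim V}{|K|}\sum_{g\in K}\tr_V(u_g^{-1})\,u_g,\qquad
V\in\Irr(K,\psi).
\end{equation}
Since $\tau(e_V)=(\dim V)^2/|K|$, the value of $\tau$ on a nonzero central
idempotent is a rational number in $(0,1]$. It equals $1$ only on the unit.

An element $g$ is \emph{regular} if $u_g$ commutes with $u_h$ for all
$h\in C_K(g)$. The central elements supported on a conjugacy class form a
space of dimension $1$ if the class is regular, and $0$ otherwise.

\begin{proposition}\label{iso}
Let $A,K\subset G$, and let $\lambda\mapsto V_\lambda$ be a bijection
$\Irr(A)\to\Irr(K,\psi)$ with $\dim V_\lambda=d\dim\lambda$ for some $d$. Then
the algebra isomorphism
\[
I:Z(A,1)\to Z(K,\psi),\qquad e_\lambda\mapsto e_{V_\lambda},
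\]
preserves $\tau$. The $V_\lambda$ form a dynamical datum if and only if
$I(z|_C)=I(z)|_C$ for all $z$ and all conjugacy classes $C$ of $G$.
\end{proposition}
\begin{proof}
The first claim holds because $|K|=d^2|A|$. By \eqref{idem}, the central
element $e_{V_\mu}|_C$ acts on $V_\lambda$ by $\dim\mu/\dim\lambda$ times
\begin{equation}\label{gram}
\frac1{|K|}\sum_{g\in C\cap K}\tr_{V_\lambda}(u_g)\tr_{V_\mu}(u_g^{-1}).
\end{equation}
This sum is $|C|/|G|$ times the value on $C$ of the character of
$\Ind_K^G(V_\lambda\otimes V_\mu^*)$. The same formula holds for $A$, and the
result follows.
\end{proof}

In particular, for any datum and any $n$, the map $I$ identifies the central
elements supported on elements of order $n$ in $A$ with those in $K$.

For a set of primes $\pi$, a $\pi$-element is an element whose order involves
only primes from $\pi$, and $\pi'$ denotes the complement of $\pi$. The
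$p$-part of a positive rational number $x$ is denoted by $x_p$. Powers of $p$
may have negative exponents.

\begin{lemma}\label{trace}
\begin{enumerate}
\item[(i)] If $z$ is supported on $\pi$-elements and $z'$ on
$\pi'$-elements, then $\tau(zz')=\tau(z)\tau(z')$.
\item[(ii)] If a central idempotent $e$ is supported on $\pi$-elements, then
the denominator of $\tau(e)$ involves only primes from $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. For (ii), let $p\notin\pi$, let $P$ be a Sylow
$p$-subgroup of $K$, and let $\theta\in\Irr(P,\psi)$ have the smallest
dimension, say $\delta$. The dimensions in $\Irr(P,\psi)$ are powers of $p$,
so $\delta$ divides $\dim V$ for all $V\in\Irr(K,\psi)$. Hence the module
$e\,k_\psi[K]$ is a sum of $\delta$ copies of some module $W$. We have
$\tr_W(u_g)=|K|\tau(eu_g)/\delta$, which vanishes for $1\ne g\in P$. So
$\theta$ occurs in $W|_P$ with multiplicity $[K:P]\tau(e)$, and this number is
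an integer.
\end{proof}

We will use Clifford theory in the following standard form (cf.\
\cite[Chapter 11]{I}). Let $N$ be a normal subgroup of $K$, and let
$\theta\in\Irr(N,\psi)$ have $K$-orbit $O$ and stabilizer $T$. Put
$e_O=\sum_{\theta'\in O}e_{\theta'}$. There are a cocycle $\psi_\theta$ on
$T/N$ and an isomorphism of $T/N$-graded algebras
\[
e_\theta\,k_\psi[T]\cong\End(\theta)\otimes k_{\psi_\theta}[T/N].
\]
The classes of $\psi$ and $\psi_\theta$ on $T$ differ by a class of order
dividing $\dim\theta$. For $z\in Z(K,\psi)$ we have
\begin{equation}\label{rho}
ze_\theta=(z|_T)e_\theta=1\otimes\rho(z),
\end{equation}
where $\rho:Z(K,\psi)\to Z(T/N,\psi_\theta)$ is a surjective homomorphism
with kernel generated by $1-e_O$. It follows from \eqref{rho} that $\rho$
preserves the property of being supported on $\pi$-elements, and that
\begin{equation}\label{rhotrace}
\tau(\rho(z))=\frac{\tau(ze_O)}{\tau(e_O)},\qquad
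\tau(e_O)=\frac{|O|(\dim\theta)^2}{|N|}.
\end{equation}

\section{Stable cocycles}

In this section $P$ is a Sylow $p$-subgroup of $K$.

\begin{definition}
The pair $(K,\psi)$ is \emph{$p$-stable} if the map
$Z(K,\psi)\to Z(P,\psi)$, $z\mapsto z|_P$, is surjective.
\end{definition}

Let $c_p(K,\psi)$ be the number of regular classes of $p$-elements of $K$.
Every class of $p$-elements meets $P$, so the above map has rank
$c_p(K,\psi)$. Therefore
\begin{equation}\label{count}
c_p(K,\psi)\le c_p(P,\psi)=|\Irr(P,\psi)|,
\end{equation}
with equality if and only if $(K,\psi)$ is $p$-stable.

For a $p$-element $x$, the character $h\mapsto u_hu_xu_h^{-1}u_x^{-1}$ of
$C_K(x)$ has $p$-power order and depends multiplicatively on the class of
$\psi$. Hence $p$-stability depends only on the $p$-part of this class.

\begin{lemma}\label{focal}
Let $L$ be a perfect normal subgroup of $K$ of order divisible by $p$. Then
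$R=P\cap L$ contains two elements which are conjugate in $K$ but not in $P$.
\end{lemma}
\begin{proof}
By the focal subgroup theorem, $R$ is generated by the elements $x^{-1}y$,
where $x,y\in R$ are conjugate in $L$. If all such pairs were conjugate in
$P$, we would have $R=[R,P]$. This is impossible, since $P$ is nilpotent and
$R\neq1$.
\end{proof}

The next lemma is a variant of \cite[Theorem 2.1]{HI}.

\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple group.
\begin{enumerate}
\item[(a)] There is a prime divisor $p$ of $|S|$ which does not divide
$|\Out(S)|$ and for which the Sylow $p$-subgroups of $S$ are cyclic.
\item[(b)] There is a prime divisor $p$ of $|S|$ which does not divide
$|H^2(S,k^\times)|$ and for which $S$ has no proper subgroup of $p$-power
index.
\end{enumerate}
\end{lemma}
\begin{proof}
Orders, multipliers and outer automorphism groups are listed in \cite{At}.

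(a) For alternating groups, sporadic groups and the Tits group, take the
largest prime divisor of $|S|$. It is odd and divides $|S|$ only once, while
$\Out(S)$ is a $2$-group.

Let $S$ be of Lie type over $\mathbb F_q$, where $q=r^f$ and $r$ is prime. Let
$\Phi_m$ be the cyclotomic factor of its order polynomial with the largest
$m$. This factor occurs once. If $mf>2$ and $r^{mf}\ne2^6$, then by
Zsigmondy's theorem there is a prime $p$ modulo which $r$ has order $mf$. The
Sylow $p$-subgroups are cyclic \cite[Section 25]{MT}. We have $p>mf$, so
$p\ge5$ and $p\nmid f$. Also $p\nmid q^2-1$, unless $m=2$ and $S=PSL_2(q)$.
Hence $p\nmid|\Out(S)|$.

In the remaining cases take $p=r$ for $PSL_2(r)$, $p=5$ for $PSU_4(2)$,
$p=31$ for $PSL_6(2)$, and $p=7$ for $PSL_2(8)$, $PSL_3(4)$, $G_2(2)'$,
$Sp_6(2)$ and $\Omega_8^+(2)$.

(b) A prime with cyclic Sylow subgroups does not divide the order of the
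multiplier. So by (a) we may assume that $S$ has a proper subgroup of prime
power index $\ell^a$. By Guralnick's theorem \cite{Gu}, $S$ is then one of
\begin{gather*}
\mathsf A_n\ \ (n=\ell^a),\qquad
PSL_n(q)\ \ \bigl((q^n-1)/(q-1)=\ell^a\bigr),\\
PSL_2(11),\quad M_{11}\ \ (\ell=11),\qquad M_{23}\ \ (\ell=23),\qquad
PSU_4(2)\ \ (\ell=3).
\end{gather*}
The prime $\ell$ is unique, except for $PSL_2(7)\cong PSL_3(2)$, where it is
$2$ or $7$.

Take $p=3$ for $\mathsf A_5$ and $PSL_2(7)$. For $\mathsf A_n$ with $n\ge7$,
take $p\in\{5,7\}$ different from $\ell$. The other groups $PSL_n(q)$ in the
first line have multipliers of order $\gcd(n,q-1)$, and we take for $p$ the
characteristic. For the groups in the second line take $p=5$.
\end{proof}

\begin{proposition}\label{local}
Let $M\subset L$ be normal subgroups of $K$ such that $M$ is solvable and
$L/M\cong S^n$, where $S$ is nonabelian simple and $n\ge1$. If $p$ is as in
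Lemma~\ref{simple}(b), then $(K,\psi)$ is not $p$-stable, for any $\psi$.
\end{proposition}
\begin{proof}
Suppose that $(K,\psi)$ is $p$-stable. We may assume that the class of $\psi$
has $p$-power order. We argue by induction on $|M|$.

Let $M=1$. Since $H^2(L,k^\times)=H^2(S,k^\times)^n$ has order prime to $p$,
we can rescale the $u_x$, $x\in L$, so that they form a group. As $L$ is
perfect, this rescaling is unique, and hence $u_gu_xu_g^{-1}=u_{gxg^{-1}}$ for
$g\in K$, $x\in L$. If $X$ is a $P$-class in $P\cap L$, then
$\sum_{x\in X}u_x$ lies in $Z(P,\psi)$, and so equals $z|_P$ for some
$z\in Z(K,\psi)$. The coefficients of $z$ are constant on the $K$-classes in
$L$. Thus $K$-conjugate elements of $P\cap L$ are $P$-conjugate, contrary to
Lemma~\ref{focal}.

Now let $M\neq1$, and let $N\subset M$ be a minimal normal subgroup of $K$.
Its order is a prime power.

Suppose that $p\nmid|N|$. Then inflation from $K/N$ is an isomorphism on the
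$p$-parts of $H^2$, so we may assume that $\psi$ is a cocycle on $K/N$. The
classes of $p$-elements of $K$ and of $K/N$ are in bijection, and
$C_{K/N}(xN)=C_K(x)N/N$ for every $p$-element $x$. Hence
$c_p(K/N,\psi)=c_p(K,\psi)$. By \eqref{count} the pair $(K/N,\psi)$ is
$p$-stable, contrary to the induction hypothesis.

Suppose that $N$ is a $p$-group. Choose $\theta\in\Irr(N,\psi)$, with orbit
$O$ and stabilizer $T$. The sum of the $e_{\theta'}$ over the $P$-orbit of
$\theta$ has the form $z|_P$ with $z\in Z(K,\psi)$. Being supported on $N$, it
equals $z|_N$, and so is $K$-invariant. Therefore $P$ is transitive on $O$.
It follows that $[K:T]$ is a power of $p$ and that $Q=P\cap T$ is a Sylow
$p$-subgroup of $T$.

Let $w\in Z(Q/N,\psi_\theta)$. By Clifford theory for $P$, we have
$1\otimes w=ye_\theta$ for some $y\in Z(P,\psi)$. Write $y=z|_P$ with
$z\in Z(K,\psi)$. By \eqref{rho},
\[
1\otimes\rho(z)|_{Q/N}=(z|_Q)e_\theta=(y|_Q)e_\theta=1\otimes w .
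\]
Thus $(T/N,\psi_\theta)$ is $p$-stable.

The image of $L\cap T$ in $L/M$ has $p$-power index. It meets each simple
factor in a subgroup of $p$-power index, so it is all of $L/M$. The normal
subgroups $(M\cap T)/N\subset(L\cap T)/N$ of $T/N$ now contradict the
induction hypothesis.
\end{proof}

\begin{theorem}\label{criterion}
If $(K,\psi)$ is $p$-stable for all primes $p$, then $K$ is solvable.
\end{theorem}
\begin{proof}
Otherwise apply Proposition~\ref{local}, taking for $M$ the solvable radical
of $K$ and for $L/M$ a minimal normal subgroup of $K/M$.
\end{proof}

This already settles the case considered in \cite{EN}.

\begin{corollary}\label{abelian}
A dynamical twist with abelian base has solvable support.
\end{corollary}
\begin{proof}
By Proposition~\ref{iso}, $c_p(K,\psi)=c_p(A,1)=|A|_p$. We bound
$|\Irr(P,\psi)|$ as in \cite[Lemma 2.1]{NR}. For $\theta\in\Irr(P,\psi)$, the
dimension $[K:P]\dim\theta$ of the induced representation is divisible by
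$d$, so $\dim\theta\ge d_p$. Hence $|\Irr(P,\psi)|\le|P|/d_p^2=|A|_p$, and
equality holds in \eqref{count}.
\end{proof}

\begin{example}\label{wreath}
The proof of Corollary~\ref{abelian} uses more than the equality of the
dimensions of the $V_\lambda$, and this is unavoidable. Let $\Gamma$ be any
group of order $n$, let $E=C_n^{\,\Gamma}\rtimes\Gamma$ be the regular wreath
product, and let $D\cong C_n$ be the diagonal subgroup of $C_n^{\,\Gamma}$,
which is central. The characters of $C_n^{\,\Gamma}$ extending a fixed
faithful character of $D$ correspond to the functions $f:\Gamma\to\ZZ/n$ with
$\sum_gf(g)=1$. If a subgroup $H\subset\Gamma$ fixes $f$, then this sum is a
multiple of $|H|$, so $H=1$. Hence all irreducible representations of $E$ with
the given character on $D$ have dimension $n$. They are the irreducible
$\psi$-representations of $E/D$ for a suitable $\psi$, and $E/D$ maps onto
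$\Gamma$. Taking $\Gamma=\mathsf A_5$ disproves the conjecture of Humphreys
and Navarro, which is listed as open in \cite{Sa}.
\end{example}

\section{Dynamical twists with nilpotent base}

For a nonabelian base, the estimate used in Corollary~\ref{abelian} is too
weak. We use instead the multiplication in the center.

\begin{definition}
A \emph{factorization} of $(K,\psi)$ is a family of unital subalgebras
$Z_p\subset Z(K,\psi)$, indexed by the primes, such that
\begin{enumerate}
\item[(F1)] the multiplication map $\bigotimes_pZ_p\to Z(K,\psi)$ is an
isomorphism;
\item[(F2)] for every $\pi$, the algebra generated by the $Z_p$, $p\in\pi$,
is supported on $\pi$-elements;
\item[(F3)] $\tau(e)$ is a power of $p$ for every primitive idempotent $e$ of
$Z_p$.
\end{enumerate}
\end{definition}

Note that $Z_p=k$ if $p\nmid|K|$. By (F2) and Lemma~\ref{trace}(i),
\begin{equation}\label{mult}
\tau\Bigl(\prod_pz_p\Bigr)=\prod_p\tau(z_p),\qquad z_p\in Z_p .
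\end{equation}
If $A$ is nilpotent, then by Proposition~\ref{iso} every dynamical datum has
the factorization
\begin{equation}\label{fact}
Z_p=I\bigl(Z(A_p,1)\bigr).
\end{equation}

The key property of factorizations is that they are inherited in Clifford
theory.

\begin{proposition}\label{box}
Let $\{Z_p\}$ be a factorization of $(K,\psi)$, let $N$ be a normal subgroup
of $K$, and let $\theta,O,T,\rho$ be as in Section~3. Then $\{\rho(Z_p)\}$ is
a factorization of $(T/N,\psi_\theta)$. Moreover, there are idempotents
$f_p(O)\in Z_p$ such that
\[
e_O=\prod_pf_p(O),\qquad\tau(f_p(O))=\tau(e_O)_p .
\]
The map $\rho:f_p(O)Z_p\to\rho(Z_p)$ is an isomorphism which divides $\tau$
by $\tau(f_p(O))$.
\end{proposition}
\begin{proof}
The algebras $\rho(Z_p)$ satisfy (F2), and hence \eqref{mult}. Let
$f_p=f_p(O)$ be the sum of the primitive idempotents of $Z_p$ which are not
killed by $\rho$. Then $\rho$ maps $f_pZ_p$ isomorphically onto $\rho(Z_p)$.

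The primitive idempotents of $Z(K,\psi)$ are the products $\prod e_p$ of
primitive idempotents $e_p\in Z_p$. Since
$\tau(\rho(\prod e_p))=\prod\tau(\rho(e_p))$, such a product survives under
$\rho$ if and only if all its factors do. This proves that $e_O=\prod f_p$ and
that the $\rho(Z_p)$ satisfy (F1).

Let $e$ be a primitive idempotent of $f_pZ_p$. By \eqref{rhotrace} and
\eqref{mult}, we have $\tau(\rho(e))=\tau(e)/\tau(f_p)$. Both $\tau(\rho(e))$
and $\tau(f_p)$ belong to $\ZZ[1/p]$ by Lemma~\ref{trace}(ii), and their
product $\tau(e)$ is a power of $p$. So both are powers of $p$. This gives
(F3), and also $\tau(f_p)=\tau(e_O)_p$ by \eqref{mult}.
\end{proof}

In the next proof we need two facts from block theory.
\begin{enumerate}
\item[(B1)] In a $p$-block with cyclic defect group $D$ there are at most
$|D|$ ordinary irreducible characters, and they all have height zero
\cite{Da}.
\item[(B2)] Multiplication by a $p$-block idempotent preserves the span of the
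class sums in any $p$-section, that is, in the set of elements whose $p$-part
lies in a given conjugacy class \cite[Chapter 5]{N}.
\end{enumerate}

\begin{proposition}\label{socle}
If $(K,\psi)$ has a factorization, then every minimal normal subgroup of $K$
is abelian.
\end{proposition}
\begin{proof}
Suppose that $N=S_1\times\dots\times S_n$ is normal in $K$, where the $S_i$
are copies of a nonabelian simple group $S$. Choose $p$ as in
Lemma~\ref{simple}(a), so that also $p\nmid|H^2(N,k^\times)|$. Let $P$ be a
Sylow $p$-subgroup of $K$, and put $R_i=P\cap S_i$ and
$R=P\cap N=\prod R_i$.

\emph{Step 1: a block of $N$.}
The $S_i$ are perfect, so the algebras $k_\psi[S_i]$ commute with one
another, and $\Irr(N,\psi)=\prod\Irr(S_i,\psi)$. As $p\nmid|\Out(S)|$, the
image of $N_P(S_i)$ in $\Aut(S_i)$ is $R_i$. Therefore $N_P(S_i)$ centralizes
$R_i$. It also fixes every element of $\Irr(S_i,\psi)$, because $S_i$ has no
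nontrivial linear characters.

The class of $\psi$ is trivial on the cyclic group $R_i$. Inducing a
one-dimensional representation from $R_i$, we find
$\theta_i\in\Irr(S_i,\psi)$ of dimension prime to $p$. Regard $\theta_i$ as a
representation of a central extension of $S_i$ by a $p'$-group, and let
$b_i\subset\Irr(S_i,\psi)$ be its $p$-block. By (B1), all members of $b_i$
have dimension prime to $p$, and there is an injection $b_i\to R_i$.

Make these choices for one index $i$ in each $P$-orbit, and transport them by
$P$ to the other indices. We obtain a $P$-invariant set
$b=\prod b_i\subset\Irr(N,\psi)$ and a $P$-equivariant injection $b\to R$.

Let $e_b\in Z(K,\psi)$ be the sum of the $e_\theta$ over all $\theta$ that
are $K$-conjugate to a member of $b$. We claim that multiplication by $e_b$
preserves the space of central elements supported on $p'$-elements. Indeed,
realize $k_\psi[K]$ as a direct factor of $k[\widehat K]$, where $\widehat K$
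is a central extension of $K$ by a cyclic group. The preimage $\widehat N$ of
$N$ is the direct product of a central $p$-group and a central extension of
$N$ by a $p'$-group. So $e_b$ is the image of a $\widehat K$-invariant sum of
block idempotents of $\widehat N$, and such a sum is a sum of block
idempotents of $\widehat K$. The preimage of the set of $p'$-elements of $K$
is a union of $p$-sections of $\widehat K$. The claim now follows from (B2).

\emph{Step 2: a family of orbits.}
Choose primitive idempotents $e_\ell\in Z_\ell$, $\ell\ne p$, whose product
$e$ satisfies $ee_b\ne0$. By (F1), the map $z\mapsto ez$ is an isomorphism
$Z_p\to eZ(K,\psi)$. So $ee_b=ef$ for a nonzero idempotent $f\in Z_p$.

By Step~1, $ef$ is supported on $p'$-elements. Hence the denominator of
$\tau(ef)=\tau(e)\tau(f)$ is prime to $p$. But $\tau(e)_p=1$ and
$\tau(f)\in\ZZ[1/p]$ by (F3). Thus $\tau(f)$ is an integer, so $f=1$ and
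$ee_b=e$.

Let $\cS$ be the set of $K$-orbits $O\subset\Irr(N,\psi)$ with $ee_O\ne0$. We
have just shown that each $O\in\cS$ meets $b$. For $O\in\cS$,
Proposition~\ref{box} gives $ee_O=ef_p(O)$. Therefore the $f_p(O)$,
$O\in\cS$, are orthogonal idempotents with sum $1$. By \eqref{rhotrace},
$\tau(f_p(O))=|O|_p/|R|$, and so
\[
\sum_{O\in\cS}|O|_p=|R|\ge|b| .
\]
On the other hand, $O\cap b$ is a nonempty union of $P$-orbits, each of size
at least $|O|_p$. It follows that $|b|=|R|$, that each $O\cap b$ is a single
$P$-orbit, and that these orbits exhaust $b$. In particular, $b\to R$ is a
bijection, and $|\cS|$ equals the number of $P$-classes in $R$.

\emph{Step 3: the contradiction.}
For $O\in\cS$ put $y_O=f_p(O)|_N$. This is an element of $Z(K,\psi)$ supported
on the $p$-elements of $N$. For $O'\in\cS$, the number
$\tau(y_Oe_{O'})=\tau(f_p(O)e_{O'})$ is nonzero exactly when $O=O'$. So the
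$y_O$ are linearly independent, and $N$ contains at least $|\cS|$ classes of
$p$-elements of $K$. All of them meet $R$. By Step~2, distinct $P$-classes in
$R$ must then lie in distinct $K$-classes. This contradicts
Lemma~\ref{focal}.
\end{proof}

\begin{proposition}\label{sylow}
Let $\{Z_p\}$ be a factorization of $(K,\psi)$ and let $P$ be a Sylow
$p$-subgroup of $K$. There is an algebra isomorphism $Z_p\cong Z(P,\psi)$
preserving $\tau$, and $(K,\psi)$ is $p$-stable.
\end{proposition}
\begin{proof}
Since $\dim Z_p\le c_p(K,\psi)$, the second claim follows from the first and
\eqref{count}. We prove the first by induction on $|K|$, the case $K=1$ being
trivial.

By Proposition~\ref{socle}, $K$ has a normal $q$-subgroup $N\ne1$ for some
prime $q$. Let $O\subset\Irr(N,\psi)$ be a $K$-orbit. For every prime
$\ell\ne q$, Proposition~\ref{box} and \eqref{rhotrace} give
$|O|_\ell=\tau(f_\ell(O))\le1$. Hence $|O|$ is a power of $q$, we have
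$f_\ell(O)=1$, and $e_O=f_q(O)\in Z_q$.

Let $p\ne q$. Then $P$ fixes some $\theta\in O$. Since $\dim\theta$ is prime
to $p$, the cocycles $\psi$ and $\psi_\theta$ are cohomologous on
$P\cong PN/N$. Proposition~\ref{box} and the induction hypothesis give
$\tau$-preserving isomorphisms
\[
Z_p\cong\rho(Z_p)\cong Z(PN/N,\psi_\theta)\cong Z(P,\psi).
\]

Let $p=q$. Then $P$ is transitive on every $K$-orbit $O$. If $T$ is the
stabilizer of $\theta\in O$, then $P\cap T$ is a Sylow subgroup of $T$.
Proposition~\ref{box}, the induction hypothesis, and Clifford theory for $P$
give
\[
e_OZ_p\cong\rho(Z_p)\cong Z((P\cap T)/N,\psi_\theta)\cong e_OZ(P,\psi).
\]
The first map divides $\tau$ by $\tau(e_O)$, the second preserves it, and the
third multiplies it by $\tau(e_O)$. It remains to sum over $O$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a nilpotent subgroup of $G$. Gauge equivalence classes of
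dynamical twists in $k[G]$ with base $A$ are in bijection with isomorphism
classes of dynamical data $(K,\psi,\{V_\lambda\})$ for $(G,A)$ in which $K$ is
solvable.

For each such datum and each prime $p$, the pair $(K,\psi)$ is $p$-stable. If
$P$ is a Sylow $p$-subgroup of $K$ and $d=\dim V_1$, there is a bijection
$\Irr(A_p)\to\Irr(P,\psi)$, $\mu\mapsto\theta_\mu$, with
$\dim\theta_\mu=d_p\dim\mu$.
\end{theorem}
\begin{proof}
Every datum has the factorization \eqref{fact}. By Proposition~\ref{sylow},
$(K,\psi)$ is $p$-stable for all $p$, so $K$ is solvable by
Theorem~\ref{criterion}. The first claim now follows from
Proposition~\ref{bijection}.

The $\tau$-preserving isomorphism $Z(A_p,1)\cong Z_p\cong Z(P,\psi)$ matches
$\mu$ with some $\theta_\mu$ such that
$(\dim\mu)^2/|A_p|=(\dim\theta_\mu)^2/|P|$. Finally, $|P|=d_p^2|A_p|$ by
Lemma~\ref{dims}.
\end{proof}

\begin{corollary}
If $k[G]$ has a minimal dynamical twist with nilpotent base, then $G$ is
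solvable.
\end{corollary}

\begin{remark}
For every base $A$, each solvable group embeds in the support of some minimal
twist. Indeed, by Gagola's theorem \cite{Ga} it embeds in a group $H$ having
an irreducible projective representation $W$ with $(\dim W)^2=|H|$. Then
$V_\lambda=\lambda\otimes W$ is a minimal datum for $(A\times H,A)$.
\end{remark}

\section{Dynamical twists with solvable base}

\begin{theorem}\label{solvable base}
\begin{enumerate}
\item[(a)] If the support of a dynamical twist is solvable, then so is its
base.
\item[(b)] The group algebra of the symmetric group $\mathsf S_{80}$ has a
dynamical twist with base $C_5\rtimes C_4$ and support
$\mathsf A_6\times C_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Thompson's theorem \cite[Corollary 3]{T}, a group is nonsolvable if and
only if it contains three nontrivial elements of pairwise coprime orders with
product $1$. Suppose that $A$ contains such a triple, with orders $l,m,n$. Let
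$s_j\in k[A]$ be the sum of all elements of order $j$. Then
\[
\tau\bigl(I(s_l)I(s_m)I(s_n)\bigr)=\tau(s_ls_ms_n)\ne0 .
\]
By Proposition~\ref{iso}, $I(s_j)$ is supported on elements of order $j$. So
$K$ also contains a triple with orders $l,m,n$ and product $1$.

(b) Let
\[
A=\langle a,x\mid a^5=x^4=1,\ xax^{-1}=a^{-1}\rangle,\qquad
K=\mathsf A_6\times\langle z\rangle,\quad z^2=1 .
\]
Embed both groups in $G=\mathsf S_{80}$, letting $A$ act freely and letting
$K$ act on the cosets of a Sylow $3$-subgroup. An element of $A$ or $K$ whose
order $n$ is prime to $3$ is then a product of $80/n$ cycles of length $n$.
So its class in $G$ depends only on $n$, which is $1,2,4,5$ or $10$.

Let $\psi$ be the pullback to $K$ of a cocycle representing a generator of
$H^2(\mathsf A_6,k^\times)\cong C_6$. The group $\mathsf A_6$ has four
irreducible $\psi$-representations $W_+,W_-,W',W''$. Their characters vanish
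on the elements of orders $2$ and $3$. For suitable lifts to $6.\mathsf A_6$,
the other values are as follows \cite{At}, where
$\beta,\beta'=(-1\pm\sqrt5)/2$.
\[
\begin{array}{c|cccc}
\text{order}&1&4&5&5\\
\text{class size}&1&90&72&72\\ \hline
W_\pm&6&\pm\sqrt2&1&1\\
W'&12&0&\beta&\beta'\\
W''&12&0&\beta'&\beta
\end{array}
\]

The group $A$ has two central elements $1,x^2$ and two classes of size $5$
consisting of elements of order $4$. Its other classes have size $2$ and are
represented by $a,a^2,ax^2,a^2x^2$. For each sign $\sigma=\pm1$, there are
four irreducible representations of $A$ on which $x^2$ acts by $\sigma$. Two
of them are one-dimensional, with $a\mapsto1$ and $x\mapsto\pm\sqrt\sigma$.
The other two are two-dimensional. Their characters vanish on the elements of
order $4$, and take the values $(\beta,\beta')$ and $(\beta',\beta)$ on
$(a,a^2)$. To these four representations $\lambda$ we assign
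$V_\lambda=W_+,W_-,W',W''$ respectively, with $z$ acting by $\sigma$. Then
$\dim V_\lambda=6\dim\lambda$.

By the proof of Proposition~\ref{iso}, it suffices to check that for every
class $C$ of $G$ the sum \eqref{gram} equals the corresponding sum for $A$.
If the elements of $C$ have order divisible by $3$, both sums vanish.
Otherwise both sums vanish unless $C$ is one of the five classes above, and
then they run over all elements of a given order $n$. Let $\lambda,\mu$ have
signs $\sigma,\sigma'$.
\begin{itemize}
\item For $n=1$, both sums are $\dim\lambda\dim\mu/20$, since $36/720=1/20$.
\item For $n=5$, both are
$\bigl(\lambda(a)\mu(a)+\lambda(a^2)\mu(a^2)\bigr)/10$, where we identify
representations with their characters. Here we use $72/720=2/20$.
\item For $n=2$ and $n=10$, both are $\sigma\sigma'$ times the sums for $n=1$
and $n=5$ respectively. Note that the only involution of $K$ which contributes
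is $z$.
\item For $n=4$, both vanish unless $\lambda,\mu$ are one-dimensional and
$\sigma=\sigma'$. In that case the sum for $K$ is
$\pm2\cdot180/720=\pm1/2$ and the sum for $A$ is $\pm10/20=\pm1/2$. In both,
the sign is $+$ exactly when $\lambda=\mu$.
\end{itemize}
Thus $(K,\psi,\{V_\lambda\})$ is a dynamical datum, and
Proposition~\ref{bijection} provides the twist.
\end{proof}

\begin{remark}
The group $6.\mathsf A_6$ is also the exceptional case in the study of fully
ramified Brauer characters \cite{NST,Sa}. The twist of
Theorem~\ref{solvable base}(b) is not minimal. We do not know whether a
nonsolvable group can have a minimal twist with solvable base, or whether
nonabelian simple groups other than $\mathsf A_6$ occur as composition factors
of supports over solvable bases.
\end{remark}

\end{document}
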